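\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zloc}{\mathbf{Z}_{k,\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\FillVol}{\operatorname{FillVol}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\CAT}{\operatorname{CAT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

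\title{Local minima of the filling volume and the asymptotic Plateau problem in Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Isleifsson solved the asymptotic Plateau problem for strongly immovable cycles in the Tits boundary of a proper Hadamard space. We solve it for cycles which are strict local minima of the filling volume in the asymptotic cones, and for cycles which are local minima in large balls up to an error satisfying a Dini condition. It follows that every homologically minimizing cycle, of any dimension, bounds a minimizer if the space approaches its Tits cone at a rate $e(r)$ with $\int^\infty \sqrt{e(r)/\log r}\,dr/r<\infty$. For every rate which violates this condition we construct a counterexample. We also show that immovability alone does not suffice, even in a smooth Hadamard manifold.
\end{abstract}

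\section{Introduction}

The asymptotic Plateau problem in a Hadamard space, that is, in a complete $\CAT(0)$ space, asks for an area minimizing variety with prescribed behavior at infinity. Anderson \cite{And} solved it in hyperbolic space. His theorem was extended to pinched negative curvature in \cite{Gr,BL}, to Gromov hyperbolic manifolds of bounded geometry in \cite{La03}, and to Hadamard manifolds with a convexity condition at infinity in \cite{CHR}.

In the presence of flats, the natural boundary data are cycles in the Tits boundary $\partial_TX$. For a proper Hadamard space $X$ of asymptotic rank $m$, Kleiner and Lang \cite{KL} solved the problem for the cycles of dimension $m-1$. Isleifsson \cite{Is} extended this to the \emph{strongly immovable} cycles of any dimension, which by \cite{HKS} include the boundaries of cocompact flats that bound no flat half-space. His hypothesis strengthens the immovability introduced by Huang \cite{Hu}, and it is restrictive. If $\partial_TX$ is a Riemannian manifold, for instance, no non-zero cycle of positive codimension satisfies it. Two questions arise. Can cycles be treated which are free to move? Can the word ``strongly'' be dropped? We answer the first in the affirmative and the second in the negative.

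We work with metric integral currents \cite{AK,La11}. We write $\I_k(X)$, $\Z_k(X)$ and $\Zloc(X)$ for the integral chains, cycles and local cycles, and put $H_k(X):=\Z_k(X)/\partial\I_{k+1}(X)$. As in \cite{KL}, for $S\in\Zloc(X)$ let
\begin{align*}
\Theta_{p,r}(S)&:=r^{-k}\,\|S\|(B(p,r)),\\
F_{p,r}(S)&:=r^{-k-1}\inf\{\M(V)\mid V\in\I_{k+1}(X),\ \spt(S-\partial V)\cap B(p,r)=\emptyset\},
\end{align*}
and let $\Theta_\infty(S)$ and $F_\infty(S)$ be the upper limits as $r\to\infty$. Given $\bar Z\in\Z_{k-1}(\partial_TX)$, let $R_p\in\Zloc(X)$ be the geodesic cone over $\bar Z$ from $p$. A \emph{solution} for $\bar Z$ is an area minimizing $S\in\Zloc(X)$ with $F_\infty(S-R_p)=0$. This does not depend on $p$, because $F_\infty(R_p-R_q)=0$ for all $p,q$ \cite[Lemma 4.9]{Is}. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a proper Hadamard space, $k\ge1$, and let $\bar Z\in\Z_{k-1}(\partial_TX)$ be anchored or Dini anchored. Then the following holds for every $p\in X$.
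\begin{enumerate}[label=\emph{(\roman*)}]
\item There is a solution for $\bar Z$.
\item For every solution $S$, the dilates $(\varrho_{p,\lambda})_\#S$ converge to $R_p$ in the local flat topology as $\lambda\searrow0$.
\item For every $\eta>0$ there is $\bar r$ such that for every solution $S$ and all $r\ge\bar r$,
\[
d(x,\spt R_p)<\eta r\qquad\text{and}\qquad d(\xi(r),\spt S)<\eta r
\]
whenever $x\in\spt S$, $d(p,x)=r$, and $\xi$ is a unit speed ray from $p$ to a point of $\spt\bar Z$.
\item For every solution $S$, both $\partial_T\spt S$ and the limit set of $\spt S$ in the cone topology equal $\spt\bar Z$, and $\Theta_\infty(S)=\frac1k\M(\bar Z)$.
\item Every minimizing $S\in\Zloc(X)$ with $\liminf_{r\to\infty}F_{p,r}(S-R_p)=0$ is a solution.
\end{enumerate}
\end{theorem}

The two hypotheses are defined in Section \ref{anch}. A cycle is \emph{anchored} if every small displacement within the unit sphere of an asymptotic cone increases its filling volume. Strongly immovable cycles are anchored, so Theorem \ref{main} contains \cite[Theorem 1.1]{Is}. If $X$ is geodesically complete and $\partial_TX$ is compact, then every cycle which is isolated among the mass minimizers of its homology class is anchored as well.

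The second hypothesis requires no isolation. Call a non-increasing function $e$, defined for large $r$, a \emph{modulus} if $e(r)\ge r^{-1/2}$, and a \emph{Dini modulus} if moreover
\begin{equation}\label{dini}
\int^\infty\sqrt{\frac{e(r)}{\log r}}\;\frac{dr}{r}<\infty .
\end{equation}
For example, $(\log r)^{-1}(\log\log r)^{-b}$ is a Dini modulus exactly if $b>2$. A cycle is \emph{Dini anchored} if small displacements within the sphere $S(p,r)$ lower its normalized filling volume below $\frac1k\M(\bar Z)$ by at most $e(r)$, for a Dini modulus $e$.

To apply this, let $\pi_r\colon\partial_TX\to S(p,r)$ be the radial projection, which is $r$-Lipschitz. We say that $X$ is \emph{conical with modulus} $e$ if, for some $p$ and $C$ and all large $r$, there is a Lipschitz map $\Phi_r\colon S(p,r)\to\partial_TX$ which is locally $(1+Ce(r))/r$-Lipschitz and for which $\Phi_r\circ\pi_r$ induces the identity on homology. The basic case is $\Phi_r=\pi_r^{-1}$. A cycle is \emph{homologically minimizing} if it has least mass in its homology class. For these cycles \eqref{dini} is the exact threshold.

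\begin{theorem}\label{sharp}
Let $k\ge2$ and let $e$ be a modulus.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Suppose that \eqref{dini} holds and that the proper Hadamard space $X$ is conical with modulus $e$. Then the conclusions of Theorem \ref{main} hold for every homologically minimizing $\bar Z\in\Z_{k-1}(\partial_TX)$. If $\partial_TX$ is compact, every class in $H_{k-1}(\partial_TX)$ contains such a cycle.
\item Suppose that \eqref{dini} fails. Then there is a proper Hadamard space $X$, conical with modulus $e$, such that $\partial_TX$ is compact, $H_{k-1}(\partial_TX)\ne0$, and no non-zero cycle in $\Z_{k-1}(\partial_TX)$ has a solution.
\end{enumerate}
\end{theorem}

The last theorem shows that ``strongly'' cannot be removed from \cite[Theorem 1.1]{Is}, even if asymptoticity is understood only in the cone topology.

\begin{theorem}\label{immov}
For every $k\ge2$ there is a smooth Hadamard manifold $X$ of dimension $k+1$ whose Tits boundary is the disjoint union of two points and uncountably many $(k-1)$-spheres. Every $\bar Z\in\Z_{k-1}(\partial_TX)$ is immovable, but no non-zero minimizing $S\in\Zloc(X)$ has its limit set contained in $\spt\bar Z$. In particular, no $\bar Z\ne0$ has a solution.
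\end{theorem}

We now relate the proofs to earlier work. For anchored cycles we use the induction on scales of \cite{KL} in the form given to it in \cite{Is}; the new ingredient is Proposition \ref{rigid}. For Dini anchored cycles the limit of a blow-down carries too little information, and we instead bound the total drift of the spherical slices of a minimizer by the error term in the monotonicity formula. Summing such bounds over the scales $t^{2^i}$ is familiar from proofs of uniqueness of tangent cones, see for example \cite{CM}. The counterexamples are warped products. Metrics of this shape, with a drift along one coordinate, were used by Ancona \cite{Anc}, Borb\'ely \cite{Bo} and Holopainen--Ripoll \cite{HR} to show that Dirichlet problems at infinity can be unsolvable when the curvature is at most $-1$.

Our hypotheses are not necessary for an individual cycle, as affine subspaces of $\R^n$ show, and we do not characterize the solvable cycles of a given space. We also leave open whether immovability suffices when $X$ is cocompact.

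\section{Preliminaries}

\subsection{Basics}

Open balls, closed balls and spheres are written $U(p,r)$, $B(p,r)$ and $S(p,r)$, and $d_p:=d(p,\cdot)$. Let $W$ be a Hadamard space, not necessarily proper, with a base point $p$. The dilation $\varrho_\lambda=\varrho_{p,\lambda}$, $0\le\lambda\le1$, sends $x$ to the point of $[p,x]$ at distance $\lambda d_p(x)$ from $p$, and it is $\lambda$-Lipschitz. The nearest point projection $q_t$ onto $B(p,t)$ is $1$-Lipschitz, and it agrees with $\varrho_{t/s}$ on $S(p,s)$ for $s\ge t$. For a current $A$ we put $A_t:=A\res B(p,t)$.

\subsection{Currents in Hadamard spaces}

The \emph{filling volume} $\FillVol(Z)$ of a cycle $Z$ is the infimum of the masses of the integral currents with boundary $Z$. It is positive if $Z\neq0$. Besides the slicing, compactness and closure theorems of \cite{AK}, we use the following results of Wenger.
\begin{enumerate}[label=(W\arabic*)]
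\item Every cycle in $W$ has a minimal filling \cite[Theorem 1.3]{W14}. By projecting, it may be chosen in any closed convex set which contains the cycle.
\item $\FillVol(Z)\le\gamma_k\M(Z)^{(k+1)/k}$ for $Z\in\Z_k(W)$, $k\ge1$ \cite{W05}. Consequently there is $\theta_k>0$ such that a minimizing $k$-current $A$ satisfies $\|A\|(B(x,t))\ge\theta_kt^k$ for $x\in\spt A$ and $t<d(x,\spt\partial A)$.
\item For $A\in\I_k(W)$ with bounded support, let $\cone(A)$ be the push-forward of $[0,1]\times A$ under $(\lambda,x)\mapsto\varrho_\lambda(x)$. Then $\partial\cone(A)=A-\cone(\partial A)$ if $k\ge1$. A $(k-1)$-cycle $Z$ in $B(p,t)$ satisfies $\M(\cone Z)\le\frac tk\M(Z)$. Hence, if $A$ is minimizing, then $k\M(A_t)\le t\M(\partial A_t)$ for almost every $t<d(p,\spt\partial A)$, and $t^{-k}\M(A_t)$ is non-decreasing in this range \cite[Section 4]{W06}.
\item In Hadamard spaces and in Banach spaces, a weakly convergent sequence of integral currents with bounded masses and boundary masses converges in the flat distance. For cycles, the filling volume of the difference tends to zero \cite{W07}.
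\end{enumerate}

\subsection{Radial deformations}

An integral current $A$ in $W$ has Euclidean tangent spaces almost everywhere, and the mass of a Lipschitz image of $A$ in $W$ is at most the integral of the Jacobian; see \cite[Section 2]{Ly} for an account. Define $\alpha\in[0,\pi/2]$, $\|A\|$-almost everywhere, by $\cos\alpha=|\nabla^Ad_p|$. Estimates like the following ones underlie (W3), and they also appear in \cite{OAI} and \cite[Section 5]{Ly}.

\begin{lemma}\label{radial}
Let $A\in\I_k(W)$ have bounded support, $k\ge1$, and let $g\ge0$ be a Borel function. Then
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\int_0^\infty g(t)\,\M(\langle A,d_p,t\rangle)\,dt\le\int g(d_p)\cos\alpha\,d\|A\|$;
\item $\M(q_{t\#}A)\le\int(t/d_p)^k\sin\alpha\,d\|A\|$ if $A_t=0$;
\item $\M(\cone A)\le\frac1{k+1}\int d_p\sin\alpha\,d\|A\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral of the mass measures of the slices is $\|A\res dd_p\|$ \cite[Theorem 5.6]{AK}, and $\|A\res dd_p\|\le\cos\alpha\,\|A\|$ by Hadamard's inequality in the tangent spaces. This gives (i). By triangle comparison,
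\[
d(\varrho_\lambda x,\varrho_\mu y)^2\le(\lambda d_p(x)-\mu d_p(y))^2+\lambda\mu\bigl(d(x,y)^2-(d_p(x)-d_p(y))^2\bigr).
\]
Let $Q(v):=|v|^2-\langle\nabla^Ad_p,v\rangle^2$ on $T_xA$, so that $\det Q=\sin^2\alpha$. The quadratic form induced on $\R\times T_xA$ by $(\lambda,x)\mapsto\varrho_\lambda(x)$ is then at most $(d(\lambda d_p))^2+\lambda^2Q$, whose determinant is $d_p^2\lambda^{2k}\sin^2\alpha$. This gives (iii). Setting $\lambda=t/d_p$, we see that the form induced by $q_t$ is at most $(t/d_p)^2Q$, which gives (ii).
\end{proof}

\subsection{Tits cone and conical cycles}

From now on $X$ is a proper Hadamard space and $p\in X$. The Tits cone $(C_TX,d_T)$ is the Euclidean cone over the Tits boundary. It is a Hadamard space with vertex $o$, and we identify $\partial_TX$ with its unit sphere. Let $\can_p\colon C_TX\to X$ be the $1$-Lipschitz map which sends $v$ to the point at time $1$ on the ray from $p$ representing $v$, and put $\pi_r(v):=\can_p(rv)$. For $A\subseteq X$, the set $\partial_TA$ consists of the $u\in\partial_TX$ with $\liminf_{r\to\infty}d(\pi_r(u),A)/r=0$.

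Let $\bar Z\in\Z_{k-1}(\partial_TX)$ and let $\bar R\in\I_k(C_TX)$ be the cone over $\bar Z$ from $o$. We put
\[
\Theta:=\M(\bar R)=\tfrac1k\M(\bar Z),\qquad \bar Z_t:=\partial\bar R_t\quad(0<t\le1);
\]
see \cite[Remark 3.6]{Is}. Thus $\bar Z_t$ is the image of $\bar Z$ under $v\mapsto tv$. The cone $R\in\Zloc(X)$ over $\bar Z$ from $p$ is determined by $R\res B(p,r)=\pi_{r\#}\bar R$. We write $R_r$ for this restriction and $Z_r:=\pi_{r\#}\bar Z$ for its boundary. Then $R_r=\cone(Z_r)$, $\M(R_r)\le\Theta r^k$, $\varrho_{\lambda\#}R=R$ for $0<\lambda\le1$, and $q_{t\#}Z_s=Z_t$ for $t\le s$.

\subsection{Currents in asymptotic cones}

By an \emph{asymptotic cone} we always mean an ultralimit $X_\omega=\lim_\omega X_j$ with fixed base point $p$, where $X_j:=(X,d/s_j)$, $s_j\nearrow\infty$, and $\omega$ is a non-principal ultrafilter. It is a Hadamard space, and $v\mapsto[(\pi_{s_j}(v))]$ embeds $C_TX$ isometrically into it \cite[Lemma 10.6]{Kl}. We regard $C_TX$ as a closed convex subset of $X_\omega$ and use $o$ as base point. The next lemma collects arguments of Wenger \cite{W06} which are also used in \cite{Is}.

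\begin{lemma}\label{limits}
Let $K_j\subseteq X_j$ be uniformly compact sets containing $p$, and let $m\ge1$. To every sequence $A^j\in\I_m(X_j)$ with $\spt A^j\subseteq K_j$ and $\sup_j(\M(A^j)+\M(\partial A^j))<\infty$ one can assign $A^\omega\in\I_m(X_\omega)$, additively and compatibly with $\partial$, such that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\M(A^\omega)\le\lim_\omega\M(A^j)$ and $\spt A^\omega\subseteq\lim_\omega\spt A^j$.
\item If $\spt\bar R$ is compact, $\pi_{s_j}(\spt\bar R)\subseteq K_j$ and $A^j=R_{s_j}$, then $A^\omega=\bar R$.
\item If $A^\omega=0$, then along a subsequence $A^j=P^j+\partial Q^j$ with integral currents in $X_j$ satisfying $\M(P^j)+\M(Q^j)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gromov's compactness theorem we may embed all $K_j$ isometrically in one compact set $K\subseteq\ell^\infty$. Then $[(x_j)]\mapsto\lim_\omega x_j$ identifies $\lim_\omega K_j\subseteq X_\omega$ isometrically with a subset of $K$. By \cite[Theorems 5.2 and 8.5]{AK} and (W4), the integral currents in $K$ with given bounds on mass and boundary mass form a compact set for the flat distance of $\ell^\infty$. Let $A^\omega$ be the $\omega$-limit of $A^j$ in this set. Then (i) follows from the lower semicontinuity of mass. The $1$-Lipschitz maps $\pi_{s_j}\colon\spt\bar R\to K$ converge along $\omega$ to the inclusion, pointwise and hence uniformly. This gives (ii).

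For (iii), pass to a subsequence which tends to $0$ in the flat distance of $\ell^\infty$. Glue the spaces $X_j$ at $p$ to obtain a Hadamard space $W$. The restriction to $K_j$ of a Lipschitz function on $W$ extends to $\ell^\infty$ with the same Lipschitz constant and the same bound. Hence $A^j\to0$ weakly in $W$. Apply (W4) and retract $W$ onto $X_j$.
\end{proof}

\section{Anchored and Dini anchored cycles}\label{anch}

Fix $k\ge1$ and a non-zero cycle $\bar Z\in\Z_{k-1}(\partial_TX)$. For $\bar Z=0$, Theorem \ref{main} follows from (W2) and the proof of Lemma \ref{adm}.

\begin{definition}\label{def1}
The cycle $\bar Z$ is \emph{anchored} if there is $\eps>0$ such that in every asymptotic cone $X_\omega$,
\[
\FillVol(\bar Z+\partial T)>\FillVol(\bar Z)
\]
for all $T\in\I_k(S(o,1))$ with $\M(T)\le\eps$ and $\partial T\ne0$.
\end{definition}

\begin{definition}\label{def2}
The cycle $\bar Z$ is \emph{Dini anchored} if there are $p\in X$, $\eps>0$ and a Dini modulus $e$ such that for all large $r$,
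\[
\FillVol(Z_r+\partial T)\ge(\Theta-e(r))\,r^k
\]
for all $T\in\I_k(S(p,r))$ with $\M(T)\le\eps r^k$. In this case we use this $p$ as base point.
\end{definition}

Following \cite{Is}, $\bar Z$ is \emph{immovable} if $\M(\bar Z+\partial T)=\M(\bar Z)+\M(\partial T)$ for all $T\in\I_k(\partial_TX)$. It is \emph{strongly immovable} if $\M(A)=\M(\bar R)+\M(A-\bar R)$ for every filling $A$ of $\bar Z$ in every asymptotic cone. The second property implies the first \cite[Lemma 3.7]{Is}.

\begin{proposition}
Strongly immovable cycles are anchored.
\end{proposition}

\begin{proof}
Let $T\in\I_k(S(o,1))$ and let $A$ be a filling of $\bar Z+\partial T$ in $X_\omega$. The measure $\|A-T\|$ is at most $\|\bar R\|+\|A-T-\bar R\|$. Since $A-T$ fills $\bar Z$, the two have the same total mass, so they agree. Therefore $\|A\|=\|\bar R\|+\|A-\bar R\|$ outside $S(o,1)$. This also holds on $S(o,1)$, where $\|\bar R\|$ vanishes. Hence $\M(A)\ge\FillVol(\bar Z)+\FillVol(\partial T)$.
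\end{proof}

The next lemma prevents an economical filling from carrying much mass near its boundary sphere.

\begin{lemma}\label{collar}
Let $W$ be a Hadamard space with base point $p$, and let $0<t<s$. Let $A\in\I_k(W)$ satisfy $\partial A=Z+\partial T$, where $Z$ and $T$ are supported in $S(p,s)$ and $\M(T)\le\frac\eps2s^k$. Suppose that
\[
\FillVol(q_{t\#}Z+\partial T')\ge m\quad\text{for all $T'\in\I_k(S(p,t))$ with $\M(T')\le\eps t^k$,}
\]
and that $\M(A)\le m+\beta$, where $0\le\beta<\frac\eps2t^k$. Then $\M(A-A_t)\le\beta$.
\end{lemma}

\begin{proof}
Suppose not. As $\|A\|$ has no atoms, there is a compact set $K\subseteq\{d_p>t\}$ with $\beta<\|A\|(K)<\frac\eps2t^k$. By slicing, the restriction $A'$ of $A$ to a suitable small neighborhood of $K$ is an integral current in $\{d_p>t\}$ whose mass lies in the same range. Then $T':=q_{t\#}(T-A')$ is supported in $S(p,t)$ and has mass at most $\eps t^k$. But $q_{t\#}(A-A')$ fills $q_{t\#}Z+\partial T'$ and has mass at most $\M(A)-\M(A')<m$.
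\end{proof}

\begin{proposition}\label{rigid}
If $\bar Z$ is anchored, then in every asymptotic cone $\bar R$ is the only minimal filling of $\bar Z$ supported in $B(o,1)$.
\end{proposition}

\begin{proof}
Let $A$ be such a filling and $v:=\M(A)\le\Theta$. By (W1), $v$ is also the filling volume of $\bar Z$ in $C_TX$, so $\FillVol(\bar Z_t)=vt^k$. A rescaled asymptotic cone is again an asymptotic cone. Hence for $0<t\le1$,
\begin{equation}\label{scaled}
\FillVol(\bar Z_t+\partial T)>vt^k\quad\text{if }T\in\I_k(S(o,t)),\ \M(T)\le\eps t^k,\ \partial T\ne0.
\end{equation}
By (W3), $\M(A_t)\le vt^k$ for all $t\le1$.

Fix $\mu\in(0,1)$ with $v(\mu^{-k}-1)<\eps/2$. Suppose that $\partial A_s=\bar Z_s$, as is the case for $s=1$, and let $\mu s\le t<s$. Lemma \ref{collar}, applied to $A_s$ with $T=0$, $m=vt^k$ and $\beta=v(s^k-t^k)$, gives $\M(A_s-A_t)<\eps t^k$. For almost every such $t$, the chain $T:=q_{t\#}(A_t-A_s)$ is integral and $\partial A_t=\bar Z_t+\partial T$. As $\M(A_t)\le vt^k$, \eqref{scaled} forces $\partial A_t=\bar Z_t$. Both sides are weakly continuous from the right in $t$, so this holds for all $t\in[\mu s,s]$. By iteration it holds for all $t\in(0,1]$.

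Now Lemma \ref{radial}(i) gives
\[
\Theta=\int_0^1\M(\bar Z_t)\,dt\le\int\cos\alpha\,d\|A\|\le\M(A)\le\Theta,
\]
so $\alpha=0$ almost everywhere. By Lemma \ref{radial}(iii), $\cone(A)=0$, and therefore $A=\cone(\partial A)=\bar R$.
\end{proof}

\begin{corollary}\label{compact}
If $\bar Z$ is anchored or Dini anchored, then $\bar R$ is minimizing in $C_TX$ and $\spt\bar Z$ is compact.
\end{corollary}

\begin{proof}
In the first case use Proposition \ref{rigid}. In the second, the filling volume of $\bar Z$ in $C_TX$ is at least $r^{-k}\FillVol(Z_r)\ge\Theta-e(r)$, and $e(r)\to0$. Compactness follows as in \cite[Corollary 3.9]{Is}: by (W2), the subset $\frac12\spt\bar Z$ of $\spt\bar R$ is totally bounded.
\end{proof}

We turn to criteria in terms of the Tits boundary. Call a homologically minimizing cycle $\bar Z$ \emph{isolated} if there is $\eps>0$ such that $\M(\bar Z+\partial T)>\M(\bar Z)$ for all $T\in\I_k(\partial_TX)$ with $\M(T)\le\eps$ and $\partial T\ne0$. Immovable cycles have this property.

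\begin{proposition}\label{homol}
Let $\bar Z$ be homologically minimizing.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $X$ is geodesically complete, $\partial_TX$ is compact and $\bar Z$ is isolated, then $\bar Z$ is anchored.
\item If $X$ is conical with a Dini modulus, then $\bar Z$ is Dini anchored.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The map $\can_p$ is onto and $C_TX$ is proper, so $X_\omega=C_TX$. Let $T\in\I_k(\partial_TX)$ with $\M(T)\le\eps/2$, and suppose that $\FillVol(\bar Z+\partial T)\le\Theta$. Let $A$ be a minimal filling of $\bar Z+\partial T$ in $B(o,1)$. For almost every $t<1$,
\[
\partial A_t=\bar Z_t+\partial T^t,\qquad T^t:=q_{t\#}(T-A+A_t)\in\I_k(S(o,t)),
\]
so $\M(\partial A_t)\ge t^{k-1}\M(\bar Z)$. By the coarea inequality, equality holds for almost every $t$ and $\|A\|(S(o,1))=0$. For $t$ near $1$ we then have $\M(T^t)\le\eps t^k$, so $\partial T^t=0$. Letting $t\to1$ gives $\partial A=\bar Z$, that is, $\partial T=0$.

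(ii) Let $A$ fill $Z_r+\partial T$, where $T\in\I_k(S(p,r))$. As in (i), $\partial A_t$ is homologous to $Z_t$ in $S(p,t)$ for almost every $t<r$. For large $t$, the cycle $\Phi_{t\#}\partial A_t$ is therefore homologous to $\bar Z$, whence $\M(\partial A_t)\ge(1+Ce(t))^{1-k}t^{k-1}\M(\bar Z)$. Integration over $[\sqrt r,r]$ gives $\M(A)\ge(\Theta-C'e(\sqrt r))r^k$ for large $r$. The function $C'e(\sqrt r)$, with $C'\ge1$, is again a Dini modulus.
\end{proof}

\begin{example}
Let $X$ be geodesically complete, and let $\partial_TX$ be a closed negatively curved surface. A homologically minimizing $1$-cycle is a sum of closed geodesics, and there are finitely many such sums of a given mass. So every homologically minimizing $1$-cycle is anchored, whatever the rate at which $X$ approaches its Tits cone. No non-zero $1$-cycle is immovable, since a small isotopy moves it to a homologous cycle which meets it in a null set.
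\end{example}

\section{Solving the asymptotic Plateau problem}

We will prove a uniform estimate for a class of cycles which contains both the solutions and their approximations. Call $S\in\Zloc(X)$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\liminf_{r\to\infty}F_{p,r}(S-R)=0$;
\item $\M(S_t)\le\Theta t^k$ for all $t$, and $k\M(S_t)\le t\M(\partial S_t)$ for almost all $t$;
\item $\|S\|(B(x,t))\ge\theta_kt^k$ for $x\in\spt S$ and $t<d(x,\spt R)$.
\end{enumerate}
A radius $t$ is \emph{regular} for $S$ if $S_t$ is an integral current; almost all radii are. For regular $t$ let
\[
\phi(t):=t^{-k}\inf\{\M(T)\mid T\in\I_k(S(p,t)),\ \partial T=\partial S_t-Z_t\}.
\]
If $\spt(S-R-\partial V)$ misses $B(p,r)$, then for almost every $t<r$ the slice $T:=-\langle V,d_p,t\rangle$ is an integral current in $S(p,t)$ with
\begin{equation}\label{slice}
\partial V_t=S_t-R_t-T .
\end{equation}
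By the coarea inequality, (A1) thus yields regular radii $t_j\to\infty$ with $\phi(t_j)\to0$.

\begin{lemma}\label{adm}
Every minimizing local cycle which satisfies \emph{(A1)} is admissible. If $s>0$ and $A$ is a minimal filling of $Z_s$ in $B(p,s)$, then $A+R-R_s$ is admissible.
\end{lemma}

\begin{proof}
In both cases (A3) follows from (W2). A minimizer satisfies $\Theta_{p,t}(S)\le\Theta+\phi(t)$ for regular $t$, so (A2) follows from (W3) and $\phi(t_j)\to0$. For $S=A+R-R_s$, (A1) holds because $S-R$ is a cycle with compact support. For $t\ge s$ we have $\M(S_t)\le\M(R_t)$ and $\partial S_t=Z_t$, and for $t<s$ we have $S_t=A_t$. So (A2) again follows from (W3).
\end{proof}

\begin{lemma}\label{blowdown}
Let $\spt\bar Z$ be compact. Let $S^j$ be admissible cycles, $r_j\to\infty$, and $F_{p,r_j}(S^j-R)<\delta_j\to\delta<\infty$. After passing to a subsequence, there are $s_j\in(\frac12r_j,\frac34r_j)$ and a chain $\bar S$ in $X_\omega=\lim_\omega(X,d/s_j)$, supported in $B(o,1)\cap\lim_\omega\spt S^j$, with the following properties.
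\begin{enumerate}[label=\emph{(\roman*)}]
\item $\M(\bar S)\le\lim_\omega\Theta_{p,s_j}(S^j)\le\Theta$, and $\partial\bar S=\bar Z+\partial\bar T$ for some $\bar T\in\I_k(S(o,1))$ with $\M(\bar T)\le12\cdot2^k\delta$.
\item If $\delta=0$, then $\bar S=\bar R$.
\item If $\bar S=\bar R$, then $\liminf_jF_{p,r_j/4}(S^j-R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $V^j\in\I_{k+1}(X)$ with $\M(V^j)<\delta_jr_j^{k+1}$ such that $\spt(S^j-R-\partial V^j)$ misses $B(p,r_j)$. By (W1) we may assume that $V^j$ is minimizing. By the coarea inequality there is $s_j\in(\frac12r_j,\frac34r_j)$ for which \eqref{slice} holds with a slice $T^j$, and
\[
\M(T^j)\le12\delta_jr_j^k,\qquad\M(\partial S^j_{s_j})\le12\Theta r_j^{k-1}.
\]
We may assume that $s_j$ increases. We claim that the sets
\[
K_j:=\pi_{s_j}(\spt\bar R)\cup\bigl((\spt S^j\cup\spt V^j)\cap B(p,s_j)\bigr)\subseteq X_j
\]
are uniformly compact. This is true of the sets $\pi_{2r_j}(\spt\bar R)$, which are uniformly Lipschitz images of one compact set and contain $\spt R\cap B(p,2r_j)$. Let $0<\rho<\frac14$. By (A2) and (A3), a $2\rho r_j$-separated set of points of $\spt S^j\cap B(p,r_j)$ at distance more than $\rho r_j$ from $\spt R$ has at most $2^k\Theta/(\theta_k\rho^k)$ elements. So the sets $\spt S^j\cap B(p,r_j)$ are uniformly compact as well. In the same way, (W2) bounds the separated sets of points of $\spt V^j\cap B(p,s_j)$ at distance more than $\rho r_j$ from $\spt S^j\cup\spt R$. This proves the claim.

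Let $\bar S,\bar T,\bar V$ be the limits of $S^j_{s_j},T^j,V^j_{s_j}$ given by Lemma \ref{limits}. Then $\partial\bar V=\bar S-\bar R-\bar T$, which yields (i). If $\delta=0$, then $\bar V$ and $\bar T$ vanish, which yields (ii).

If $\bar S=\bar R$, then along a subsequence $(S^j-R)_{s_j}=P^j+\partial Q^j$ with $\M(P^j)=o(s_j^k)$ and $\M(Q^j)=o(s_j^{k+1})$. Let $\tilde P^j$ be a minimal filling of $\partial P^j$, which is a cycle in $S(p,s_j)$. By (W2), $\spt\tilde P^j$ lies within $o(s_j)$ of this sphere, and $P^j-\tilde P^j$ has a filling of mass $o(s_j^{k+1})$. Adding this filling to $Q^j$ proves (iii).
\end{proof}

\begin{proposition}\label{uniform1}
If $\bar Z$ is anchored, then $F_{p,r}(S-R)\to0$ as $r\to\infty$, uniformly over all admissible $S$.
\end{proposition}

\begin{proof}
Put $\delta:=\eps/(12\cdot2^k)$ and let $0<\eta<\delta$. We claim that there is $r_\eta$ such that for admissible $S$ and $r\ge r_\eta$,
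\[
F_{p,r}(S-R)<\delta\quad\Longrightarrow\quad F_{p,r/4}(S-R)<\eta .
\]
Otherwise apply Lemma \ref{blowdown} to a sequence of counterexamples. We obtain $\FillVol(\bar Z+\partial\bar T)\le\M(\bar S)\le\Theta=\FillVol(\bar Z)$ with $\M(\bar T)\le\eps$. Hence $\partial\bar T=0$, and $\bar S=\bar R$ by Proposition \ref{rigid}. This contradicts Lemma \ref{blowdown}(iii).

Now let $S$ be admissible and $r\ge r_\eta$. By (A1) there is $s\ge4r$ with $F_{p,s}(S-R)<\delta$. Iterating the claim, we find $t\in[r,4r)$ with $F_{p,t}(S-R)<\eta$. Thus $F_{p,r}(S-R)<4^{k+1}\eta$.
\end{proof}

\begin{proposition}\label{uniform2}
Let $\bar Z$ be Dini anchored, and put $I(t):=\int_t^\infty\sqrt{e(r)/\log r}\,\frac{dr}r$. There are $C$ and $r_0$ such that $F_{p,r}(S-R)\le C\,(r^{-1}+I(r^{1/4}))$ for all admissible $S$ and all $r\ge r_0$.
\end{proposition}

\begin{proof}
Let $S$ be admissible and write $\Theta_t:=\Theta_{p,t}(S)$. Call $t$ \emph{good} if $\Theta_t\ge\Theta-e(t)$. For $0<t<s$ let $E:=\{t<d_p\le s\}$ and
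\[
D(t,s):=\int_Ed_p^{-k}\sin\alpha\,d\|S\| .
\]
If $t,s$ are regular and $\partial T=\partial S_s-Z_s$ with $T$ in $S(p,s)$, then $q_{t\#}(T-S_s+S_t)$ has boundary $\partial S_t-Z_t$. By Lemma \ref{radial}(ii),
\begin{equation}\label{drift}
\phi(t)\le\phi(s)+D(t,s).
\end{equation}

\emph{Step 1: a bound for $D$.} Integration by parts gives
\[
\int_Ed_p^{-k}\,d\|S\|=\Theta_s-\Theta_t+k\int_t^s\Theta_u\,\frac{du}u\le\Theta\,\bigl(1+k\log(s/t)\bigr).
\]
By Lemma \ref{radial}(i) and (A2), $\int_Ed_p^{-k}\cos\alpha\,d\|S\|\ge k\int_t^s\Theta_u\frac{du}u$. Subtracting, we get $\int_Ed_p^{-k}(1-\cos\alpha)\,d\|S\|\le\Theta-\Theta_t$. Since $\sin^2\alpha\le2(1-\cos\alpha)$, the Cauchy--Schwarz inequality yields
\[
D(t,s)^2\le2\Theta\,(\Theta-\Theta_t)\bigl(1+k\log(s/t)\bigr).
\]
Suppose that $t$ is large and that all radii in $[t,s]$ are good. Divide this interval at the points $t_i:=t^{2^i}$. As $e$ is non-increasing, $\sqrt{e(t_i)\log t_i}\le2(I(\sqrt{t_i})-I(t_i))$. Summing over $i$, we obtain
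\begin{equation}\label{sum}
D(t,s)\le C_1I(\sqrt t),\qquad C_1=C_1(k,\Theta).
\end{equation}

\emph{Step 2: good radii propagate inwards.} Fix $\mu\in(0,1)$ with $\Theta(\mu^{-k}-1)\le\eps/4$. Choose $r_1$, independent of $S$, such that for $t\ge r_1$ the inequality of Definition \ref{def2} holds, $e(t)<\eps/4$, and $C_1I(\sqrt t)<\eps/4$. We claim that if $s\ge r_1$ is regular and $\phi(s)<\eps/2$, then every $t$ with $\max\{r_1,\mu s\}\le t\le s$ is good.

Indeed, for $t<s$ apply Lemma \ref{collar} to $S_s$ with $m=(\Theta-e(t))t^k$ and $\beta=\Theta(s^k-t^k)+e(t)t^k$. It gives $\M(S_s-S_t)<\frac\eps2t^k$, so $D(t,s)<\eps/2$. If $t$ is regular, then $\phi(t)<\eps$ by \eqref{drift}, and $t$ is good by Definition \ref{def2}; the same applies to $t=s$. The other radii are good because $\Theta_t$ is continuous from the right and $e$ is non-increasing.

\emph{Step 3: all large radii are good.} Let $s_0>r_1$ be regular with $\phi(s_0)<\eps/4$. If $s\in[r_1,s_0]$ is regular and all radii in $[s,s_0]$ are good, then $\phi(s)<\eps/2$ by \eqref{drift} and \eqref{sum}. By Step 2, the interval of good radii then extends down to $\max\{r_1,\mu s\}$. After finitely many repetitions it reaches $r_1$. Now let $s_0\to\infty$ with $\phi(s_0)\to0$. We conclude that every $t\ge r_1$ is good, and that $\phi(t)\le C_1I(\sqrt t)$ for regular $t\ge r_1$.

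\emph{Step 4: the filling.} Let $r\ge r_1^2$ and let $t\in(r,2r)$ be regular. Choose $T\in\I_k(S(p,t))$ with $\partial T=\partial S_t-Z_t$ and $\M(T)\le2C_1I(\sqrt t)t^k$. Then $V:=\cone(S_t-T)$ has boundary $S_t-T-R_t$, so $\spt(S-R-\partial V)$ misses $B(p,r)$. By Lemma \ref{radial}(iii),
\[
\M(V)\le\Theta t^{(k+1)/2}+t^{k+1}D(\sqrt t,t)+t\,\M(T).
\]
Together with \eqref{sum}, this gives the assertion.
\end{proof}

The asymptotic behavior of solutions is obtained along the lines of \cite[Sections 7 and 8]{KL}. It needs only the compactness of $\spt\bar Z$.

\begin{proposition}\label{asym}
Let $\spt\bar Z$ be compact and let $\mathcal S$ be a set of solutions with $\sup_{S\in\mathcal S}F_{p,r}(S-R)\to0$ as $r\to\infty$. Then statements \emph{(ii)--(iv)} of Theorem \ref{main} hold for the solutions in $\mathcal S$. In particular, they hold for any single solution.
\end{proposition}

\begin{proof}
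Since $\varrho_\lambda$ is $\lambda$-Lipschitz and preserves $R$, we have $F_{p,r}(\varrho_{\lambda\#}S-R)\le F_{p,r/\lambda}(S-R)$. This gives (ii).

Let $\eta\le1$, $x\in\spt S$, $r=d_p(x)$, and suppose that $d(x,\spt R)\ge\eta r$. If $\spt(S-R-\partial V)$ misses $B(p,2r)$, then for almost every $t<\eta r$ the chain $-\langle V,d_x,t\rangle$ has the same boundary as $S\res B(x,t)$. Its mass is therefore at least $\theta_kt^k$. Integrating, we get $F_{p,2r}(S-R)\ge\theta_k(\eta/2)^{k+1}/(k+1)$, which bounds $r$. This is the first half of (iii).

If the second half fails, there are $S^j\in\mathcal S$, $u_j\in\spt\bar Z$ and $t_j\to\infty$ with $d(\pi_{t_j}(u_j),\spt S^j)\ge\eta t_j$. Lemma \ref{blowdown} with $r_j=2t_j$ gives $\bar S=\bar R$. The points $\pi_{t_j}(u_j)$ represent the point $\lim_\omega(t_j/s_j)u_j$ of $\spt\bar R\subseteq\lim_\omega\spt S^j$, a contradiction. Applied to a constant sequence $S^j=S$, the same lemma gives $\Theta\le\Theta_\infty(S)$, and (A2) gives the reverse inequality.

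By (iii), $\spt\bar Z\subseteq\partial_T\spt S$, and the latter set lies in the limit set. Conversely, let $x_j\in\spt S$ with $t_j:=d_p(x_j)\to\infty$. By (iii) and compactness, there is $u\in\spt\bar Z$ such that $d(x_j,\pi_{t_j}(u))=o(t_j)$ along a subsequence. This subsequence converges to $u$ in the cone topology, which completes the proof of (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{uniform1} and \ref{uniform2} there is a function $\eta(r)\to0$ with $F_{p,r}(S-R)\le\eta(r)$ for all admissible $S$ and all large $r$. With Lemma \ref{adm}, this proves (v).

Let $A^s$ be a minimal filling of $Z_s$ in $B(p,s)$. The admissible cycles $S^s:=A^s+R-R_s$ have locally bounded mass and are minimizing in $U(p,s)$. As in \cite[Theorems 2.3 and 5.6]{KL}, a sequence $S^{s_j}$ with $s_j\to\infty$ converges in the local flat topology to a minimizing local cycle $S$. For each $r$, this convergence implies $F_{p,r}(S-S^{s_j})\to0$ \cite[Lemma 5.5]{KL}. Hence $F_{p,r}(S-R)\le\eta(r)$ for large $r$, which proves (i).

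All solutions are admissible, so (ii)--(iv) follow from Corollary \ref{compact} and Proposition \ref{asym}. The cones over $\bar Z$ from different points differ by a cycle with $F_\infty=0$. Therefore the uniform decay of $F_{p,r}$ on the set of solutions, and with it all the statements, carries over to every base point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,(i)]
The first assertion follows from Proposition \ref{homol}(ii) and Theorem \ref{main}. If $\partial_TX$ is compact, a mass minimizing sequence $\bar Z^j$ in a homology class subconverges weakly to a cycle $\bar Z$, and $\M(\bar Z)\le\lim\M(\bar Z^j)$. By (W4) and (W2), for large $j$ a minimal filling of $\bar Z^j-\bar Z$ in $C_TX$ misses $B(o,\frac12)$. Projecting it radially to $\partial_TX$ shows that $\bar Z$ lies in the given class.
\end{proof}

\section{Cycles without a solution}

Let $k\ge2$. Both examples carry a metric of the form
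\begin{equation}\label{metric}
g=dr^2+w(r)^2dt^2+f(r,t)^2g_{S^{k-1}}.
\end{equation}
In the orthonormal frame $\partial_r,\partial_t/w$ of the base, the Hessian of $f$ is
\begin{equation}\label{hess}
\begin{pmatrix}f_{rr}&(f_t/w)_r\\(f_t/w)_r&f_{tt}/w^2+f_rw'/w\end{pmatrix}.
\end{equation}
By the curvature formula for warped products \cite{BO}, $g$ has non-positive sectional curvature if $w''\ge0$, $f_r\ge1$, and \eqref{hess} is positive semidefinite.

\subsection{A barrier}

\begin{lemma}\label{barrier}
Let $S$ be a $k$-current which is minimizing and has no boundary near a point $x\in\spt S$, in a manifold with the metric \eqref{metric}. Let $\psi(r)$ be smooth. Suppose that at $x$ we have $t>\psi$, $f_t\ge0$, $1\le rw'/w\le2$, $1\le rf_r/f\le2$, and
\begin{equation}\label{barcond}
\frac{r^2f_t}{w^2f}+(t-\psi)>(2k+2)\bigl(|r\psi'|+|r^2\psi''|\bigr).
\end{equation}
Then the restriction of $u:=r(t-\psi(r))$ to $\spt S$ has no local maximum at $x$.
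\end{lemma}

\begin{proof}
Let $\Psi(r):=\psi(r)+u(x)/r$. If there is a local maximum, then near $x$ the set $\spt S$ lies in the domain $\{t\le\Psi(r)\}$ and touches its boundary at $x$. The outer unit normal is $N=(\partial_t/w-y\,\partial_r)/\sqrt{1+y^2}$, where $y:=w\Psi'$. Writing $\kappa:=rw'/w$ and $\nu:=rf_r/f$, we compute
\[
\frac{r^2\sqrt{1+y^2}}{w}\operatorname{div}N=(k-1)\frac{r^2f_t}{w^2f}-r\Psi'\bigl(\kappa+(k-1)\nu\bigr)-\frac{\kappa r\Psi'+r^2\Psi''}{1+y^2}.
\]
At $x$ we have $r\Psi'=r\psi'-z$ and $r^2\Psi''=r^2\psi''+2z$, where $z:=t-\psi>0$. The coefficient of $z$ on the right is at least $\kappa+\nu-(2-\kappa)\ge1$. So $\operatorname{div}N>0$ at $x$ by \eqref{barcond}. But the support of a stationary varifold cannot touch a strictly mean convex hypersurface from the inside \cite[Theorem 1]{Wh}.
\end{proof}

\subsection{Immovable cycles}

\begin{proof}[Proof of Theorem \ref{immov}]
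\emph{The manifold.} Let $w\colon\R\to(0,\infty)$ be smooth and even, with $w''>0$ and $w=r\sqrt{\log r}$ for large $r$. Define the odd function $h$ by
\[
h(0)=h'(0)=0,\qquad h''(r)=\frac{r}{(2+r^2)\log^2(2+r^2)}.
\]
Then $h'$ increases to a finite limit. We claim that for some $b>0$,
\begin{equation}\label{bineq}
b^2\bigl((h/w)'\bigr)^2\le h''h'w'/w\qquad\text{on }(0,\infty).
\end{equation}
The right side is positive, and near $0$ both sides are of order $r^4$. At infinity the right side is of order $r^{-2}\log^{-2}r$. There $rh'-h=O(r/\log^2r)$, so
\[
(h/w)'=\frac{rh'-h}{rw}-\frac{h}{2rw\log r}=O(r^{-1}\log^{-3/2}r).
\]
This proves \eqref{bineq}. Put $f:=r+\exp(bt)h(r)$ and let $X$ be $\R^k\times\R$ with the metric \eqref{metric}, where $(r,\vartheta)$ are polar coordinates on $\R^k$. The metric is smooth because $f$ is odd in $r$ with $f_r(0,t)=1$. It is complete because $f\ge r$ and $w\ge w(0)$. By \eqref{bineq} the matrix \eqref{hess} is positive semidefinite. So $X$ is a Hadamard manifold.

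\emph{The Tits boundary.} The axis $\{r=0\}$ is a geodesic, and $r$ is the distance from it. Call its two ends the poles. The curves with constant $t=\tau$ and constant $\vartheta$ are rays, and their ends form a set $\Sigma_\tau$.

There are no other ideal points. Indeed, along a ray which is not asymptotic to the axis, the convex function $r$ eventually satisfies $\dot r\ge\mathrm{const}>0$. By the geodesic equations, $J:=f^2|\dot\vartheta|$ is constant and
\[
0\le(w^2\dot t)^{\displaystyle\cdot}=J^2f_t/f^3\le bJ^2/r^2.
\]
So $|\dot t|=O(w^{-2})$ and $|\dot\vartheta|=O(r^{-2})$. Hence $t$ and $\vartheta$ converge, with errors $O(1/w)$ and $O(1/r)$, and the ray stays at bounded distance from a radial one.

On $\Sigma_\tau$ we have $|\vartheta-\vartheta'|\le d_T\le C(\tau)|\vartheta-\vartheta'|$. A path between two points with $r=\rho$ and with heights $\tau\ne\tau'$ has length at least $\min\{\rho,\,w(\rho/2)|\tau-\tau'|\}$. Thus the spheres $\Sigma_\tau$ are at mutual distance at least $1$, and they are at distance at least $1$ from the poles. A separable subset of $\partial_TX$ meets only countably many of them, so it is $\mathcal H^k$-negligible. Therefore $\I_k(\partial_TX)=0$, and all $(k-1)$-cycles are immovable. By the constancy theorem, such a cycle restricts on each $\Sigma_\tau$ to an integer multiple of the fundamental cycle, whose mass is at least the volume of the unit sphere. So its support is a finite union of spheres $\Sigma_\tau$.

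The sets $\{t\ge\tau\}$ and $\{t\le\tau\}$ are the images of two half-spaces under the exponential map at a point of the axis. Their limit sets therefore meet exactly in $\Sigma_\tau$. It follows that $t(x_j)\to\tau_0$ whenever $x_j$ converges in the cone topology to a point of $\Sigma_{\tau_0}$.

\emph{Non-existence.} Let $S\ne0$ be a minimizing local cycle whose limit set contains no pole. By the last paragraph, $|t|\le M$ on $\spt S$ for some $M$. As $\spt S$ is not compact, it contains points $x_0$ with $r_0:=r(x_0)$ arbitrarily large. For $0<c\le1$ put
\[
\psi(r):=-M-1+c\,(\log\log r-\log\log r_0),\qquad u:=r(t-\psi).
\]
Then $u(x_0)\ge r_0$. On $\spt S$ we have $u\le(2M+2)\sqrt{r_0}$ where $r=\sqrt{r_0}$, and $u<0$ where $r$ is very large. If $r_0$ is large, $u$ therefore has a positive local maximum on $\spt S$ at a point with $r>\sqrt{r_0}$. At this point $rw'/w$ and $rf_r/f$ lie in $[1,2]$, and
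\[
\frac{r^2f_t}{w^2f}\ge\frac{c'}{\log r},\qquad|r\psi'|+|r^2\psi''|\le\frac{3c}{\log r},
\]
where $c'>0$ depends only on $M$. For small $c$ this contradicts Lemma \ref{barrier}. Finally, by Proposition \ref{asym}, a solution for $\bar Z\ne0$ would have the limit set $\spt\bar Z$, which contains no pole.
\end{proof}

\subsection{Necessity of the Dini condition}

\begin{proof}[Proof of Theorem \ref{sharp}\,(ii)]
Write $s:=\log r$ and $E(s):=e(r)$. Since \eqref{dini} fails, $\sum_j\sqrt{2^jE(2^j)}=\infty$. This persists if $E$ is replaced by $\min\{E,1/s\}$, so we assume that $E$ is defined on $[1,\infty)$ and that $E(s)\le1/s$. For $j\ge1$ put
\[
a_j:=E(2^{j+2})-E(2^{j+3}),\qquad\ell_j:=\sqrt{2^ja_j}\le\tfrac12 .
\]
Since $\sqrt{2^iE(2^{i+2})}\le\sum_{j\ge i}2^{(i-j)/2}\ell_j$, we have $\sum_j\ell_j=\infty$.

\emph{The space.} We will choose small constants $\eta$ and $c$ in $(0,1)$, in this order; the constants $C$ below depend on neither. Divide the indices $j\ge1$ into consecutive finite intervals $J_1,J_2,\dots$ with $c\sum_{j\in J_n}\ell_j\ge3$. For $j\in J_n$ put
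\[
t_j:=-\tfrac12+c\sum_{i\in J_n,\ i<j}\ell_i .
\]
Fix $\chi,\chi_1\in C_c^\infty((1,2))$ with values in $[0,1]$ such that $\chi=1$ on $[\frac43,\frac53]$ and $\chi_1=1$ on $\spt\chi$. Fix a smooth non-decreasing function $G$ with $G(x)=x$ on $[0,2]$ which is constant on $(-\infty,-1]$ and on $[3,\infty)$.

For $s\le2$ let $P:=0$ and $h(r):=r$. On the \emph{$j$-th block} $2^j\le s\le2^{j+1}$, where $j\in J_n$, define
\[
P(s,t):=a_j\,\chi(2^{-j}s)\,G\Bigl(\frac{(-1)^nt-t_j}{\ell_j}\Bigr),\qquad h''(r):=\frac{a_j}{2^jr}\,\chi_1(2^{-j}s),
\]
with $P:=0$ if $a_j=0$. Consider the metric \eqref{metric} on $(0,\infty)\times\R\times S^{k-1}$ with
\[
w:=r,\qquad f:=h(r)+\eta\,rP(\log r,t).
\]
The entries of \eqref{hess} are $h''+\eta(P_s+P_{ss})/r$, $\eta P_{st}/r$ and $(f_r+\eta P_{tt})/r$. On the $j$-th block,
\[
|P_s|+|P_{ss}|+P_{st}^2\le Ca_j2^{-j},\qquad|P_{tt}|\le C,
\]
and $rh''=a_j2^{-j}$ on the support of $P$. So for small $\eta$ we have $f_{rr}\ge h''/2$, hence $f_r\ge1$, and \eqref{hess} is positive semidefinite.

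Add a point $p$ at $r=0$ and call the result $X'$. Near $p$ it is the Euclidean cone over the $\CAT(1)$ space $\R\times S^{k-1}$. Thus $X'$ is complete, contractible and locally $\CAT(0)$, hence a Hadamard space \cite[Theorem II.4.1]{BH}. Since $t_j-\ell_j\ge-1$, we have $f_t\ge0$ for $t\ge1$ and $f_t\le0$ for $t\le-1$. Truncating $t$ therefore defines a $1$-Lipschitz retraction of $X'$ onto $X:=\{|t|\le1\}\cup\{p\}$. It follows that $X$ is a proper Hadamard space and that minimizers in $X$ are minimizing in $X'$.

\emph{The Tits boundary.} The derivative $h'$ increases by at most $a_j$ on the $j$-th block, so it has a finite limit $L$. On the $i$-th block we have $|P|\le Ce(r)$ and
\[
0\le L-\frac{h(r)}r\le\frac{L-1}{\sqrt r}+L-h'(\sqrt r)\le\frac{L-1}{\sqrt r}+\sum_{j\ge i-1}a_j\le Ce(r).
\]
Thus $|f/r-L|\le Ce(r)$. The rays from $p$ are the radial curves. Hence $C_TX$ is the cone over $Y:=[-1,1]\times S^{k-1}(L)$, where $S^{k-1}(L)$ is the sphere of radius $L$, and $\can_p$ is the identity in our coordinates. So $\partial_TX$ is compact, $H_{k-1}(\partial_TX)\ne0$, and the maps $\Phi_r=\pi_r^{-1}$ show that $X$ is conical with modulus $e$.

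\emph{Non-existence.} Suppose that $S$ is a solution for some $\bar Z\ne0$. Assume that $\spt\bar Z$ contains a point with $t\ge0$; otherwise replace $t$ by $-t$ and use odd $n$ in what follows. Let $n$ be large and even, and let $[r_1,r_2]$ be the range of $r$ on the blocks with $j\in J_n$. There $f_t\ge0$, and $1\le rf_r/f\le2$ because $f$ is convex in $r$ and both $f_r$ and $f/r$ tend to $L$.

Fix a smooth non-decreasing function $\beta$ which equals $0$ on $[1,\frac43]$ and $1$ on $[\frac53,2]$. On the $j$-th block put
\[
\psi:=t_j+c\,\ell_j\,\beta(2^{-j}s).
\]
This defines a smooth function on $[r_1,r_2]$ which rises from $-\frac12$ to at least $\frac52$. We check \eqref{barcond} at points with $t>\psi$. Its right side vanishes unless $\ell_j>0$ and $2^{-j}s\in[\frac43,\frac53]$, and in that case it is at most $Cc\,\ell_j2^{-j}$. If $t-\psi\ge\ell_j$, the left side is at least $\ell_j$. Otherwise $(t-t_j)/\ell_j\in[0,2]$, so the left side is at least
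\[
\frac{f_t}f=\frac{\eta\,a_j\,r}{\ell_j\,f}\ge\frac{\eta}{C}\,\ell_j2^{-j}.
\]
So \eqref{barcond} holds once $c$ is small compared with $\eta$.

Let $r_0:=r_1^{4/3}$, so that $\psi=-\frac12$ on $[r_1,r_0]$. By Proposition \ref{asym}, for large $n$ there is $x_0\in\spt S$ with $r_0/4\le r(x_0)\le r_0$ and $t(x_0)\ge-\frac14$. The function $u=r(t-\psi)$ satisfies $u(x_0)\ge r_0/16$. On $X$ we have $u\le\frac32r_1$ where $r=r_1$, and $u<0$ where $r=r_2$. For large $n$, therefore, $u$ has a positive local maximum on $\spt S$ in $\{r_1<r<r_2\}$. This contradicts Lemma \ref{barrier}.
\end{proof}

\begin{remark}
In the last example every asymptotic cone of $X$ equals $C_TX$, and the spheres $\{\tau\}\times S^{k-1}$ are homologically minimizing in $Y$. By the slicing argument in Proposition \ref{homol}, they satisfy the inequality of Definition \ref{def1} with $\ge$ in place of $>$. So strictness cannot be omitted there. In the Hadamard space $C_TX$ itself, these spheres have solutions by Theorem \ref{sharp}(i). Hence solvability is not determined by the Tits boundary and the asymptotic cones.
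\end{remark}

\end{document}
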